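\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\specgr}{\operatorname{Spec^h}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\thick}{\operatorname{thick}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
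\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{conv*}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Localizing subcategories of a positively graded ring]{On the localizing subcategories of the derived category of a positively graded noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dell'Ambrogio and Stevenson classified the twist-closed localizing subcategories of the derived category of a graded commutative noetherian ring. For positively graded rings we determine what happens when closure under twists is dropped, or is imposed only along the subgroup of degrees of weight zero. Suppose the ring is locally equal to its weight zero part, or to the dual numbers or a polynomial ring in one variable over that part. Then we classify these subcategories by prime ideals and noncrossing partitions. In every other case they form a proper class.
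\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Neeman \cite{Ne}, the subsets of the spectrum of a commutative noetherian ring parametrize \emph{all} localizing subcategories of its derived category. Dell'Ambrogio and Stevenson \cite[Theorem 5.7]{DS} extended this to noetherian rings $R$ which are graded by an abelian group $G$ and commutative up to a sign rule. They obtained a bijection
\[
\{\text{subsets of }\specgr R\}\;\longleftrightarrow\;
\{\text{twist-closed localizing subcategories of }D(R)\}.
\]
The extension has a price: it only sees subcategories closed under twisting by every element of $G$, that is, tensor ideals. The same is true of the versions of Neeman's theorem for schemes \cite{AJS} and algebraic spaces \cite{Lank}, and of the abstract theory of stratification, as in \cite{BHSZ}.

Much less is known about localizing subcategories which are not ideals. Antieau and Stevenson \cite{AS} reduced their study, for representations of a small category over a noetherian ring, to the case of a field, and settled the case of Dynkin quivers. Gratz and Stevenson \cite{GS} described the thick subcategories of the bounded derived category of the graded dual numbers by noncrossing partitions. Krause and Stevenson \cite{KS} investigated the projective line.

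In this article we remove the restriction to twist-closed subcategories for all positively graded rings. We find exactly which of these rings admit a classification, and we give the classification whenever there is one.

\begin{center}$***$\end{center}

Let $R$ be an $\epsilon$-commutative noetherian $G$-graded ring in the sense of \cite{DS}. Let $\ell\colon G\to\Z^r$ be a homomorphism such that
\begin{equation}\label{eq:pos}
R_g=0\quad\text{unless}\quad \ell(g)\in\N^r .
\end{equation}
Put $H=\ker\ell$ and $A=\bigoplus_{h\in H}R_h$. A subcategory of $D(R)$ is \emph{$H$-stable} if it is closed under the twists by elements of $H$. For $\ell=0$ the condition \eqref{eq:pos} is empty and we are in the situation of \cite{DS}. At the other extreme, if $R$ is $\N^r$-graded and $\ell$ is the identity, every subcategory is $H$-stable.

A partition of $\overline\Z=\Z\cup\{\pm\infty\}$ is \emph{noncrossing} if $a<c<b<d$, $a\sim b$ and $c\sim d$ imply $a\sim c$. Let $\NC$ be the set of noncrossing partitions in which every block containing arbitrarily small integers contains $-\infty$, ordered by refinement. Let $\NC_0\subseteq\NC$ consist of those having $\{+\infty\}$ as a block.

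\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] The $H$-stable localizing subcategories of $D(R)$ form a set.
\item[(ii)] For every $\pp\in\specgr A$, the $A_\pp$-module $R_\pp$ has a basis of the form
\[
\{1\},\qquad \{1,x\}\qquad\text{or}\qquad\{1,x,x^2,\dots\},
\]
where $x$ is homogeneous and $\deg x\notin H$.
\end{enumerate}
When they hold, there is an isomorphism of lattices
\[
\{H\text{-stable localizing subcategories of }D(R)\}\;\cong\prod_{\pp\in\specgr A}L(\pp),
\]
where, in the three respective cases, $L(\pp)$ is
\[
\{0,1\}^{G/H},\qquad \NC_0^{\,G/(H+\Z\deg x)}\qquad\text{or}\qquad \NC^{\,G/(H+\Z\deg x)} .
\]
\end{thm}

For $\ell=0$ this is the bijection of \cite{DS} displayed above; their result that the residue fields generate is an ingredient of our proof. When (ii) fails we show, in ZFC, that for every cardinal $\mu$ there are at least $\mu$ distinct $H$-stable localizing subcategories, each generated by the $H$-twists of one object. Thus all localizing subcategories can be classified for $\Z[x]$ and $\Z[x]/(x^2)$, with $\deg x=1$, whereas no set of invariants can do so for $\Z[x]/(2x)$ or $\mathbb Q[x]/(x^3)$. We do not settle the question for gradings which violate \eqref{eq:pos}; see Remark~\ref{rem:open}.

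The proof goes as follows. The classification is obtained fibre by fibre over $\specgr A$, in the manner of \cite{AS}, using the partitions of \cite{GS} with an extra point at infinity (Section~\ref{sec:tame}). For the converse we isolate a configuration of objects, called a \emph{branching system}, whose presence in one derived fibre forces a proper class of subcategories (Section~\ref{sec:branch}). Such systems are then produced by mutating exceptional objects (Section~\ref{sec:exc}), and a case analysis shows that only the rings in (ii) avoid them (Section~\ref{sec:class}).

Several ideas are borrowed. Branching systems resemble the matrix units in Glimm's theorem \cite{Gl}. The transfinite construction in Lemma~\ref{lem:pairs} follows the pattern of \cite{ET,GSh}, and it is combined with Hunter's counting argument \cite{Hu}, much as for the tree modules of \cite{Sa}. The link between truncated linear quivers and rectangles used in Lemma~\ref{lem:wild} is known; see \cite{Lad}.

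\begin{conv*}
Derived categories are taken with their usual enhancements. Functors between them, and limits and colimits in them, are derived. Ideals, modules and bases are homogeneous. We write $\Sigma$ for suspension.
\end{conv*}

\section{Definitions and basic results}\label{sec:basic}

The group $\Lambda=\ell(G)$ is free, so we may fix a decomposition $G=H\oplus\Lambda$. We call $\ell(g)$ the \emph{weight} of an element of degree $g$, and write $R_{[w]}$ for the part of $R$ of weight $w$. Every $A$-submodule $N\subseteq R_{[w]}$ satisfies $RN\cap R_{[w]}=N$. Hence $A$ is a noetherian $H$-graded ring and each $R_{[w]}$ is finitely generated over it. To localize at $\pp\in\specgr A$ we invert the squares of the homogeneous elements of $A$ outside $\pp$; these are central in $R$.

The derived category $D(A)$ of $H$-graded modules acts on $D(R)$. As it is generated by the twists of $A$, a localizing subcategory of $D(R)$ is $H$-stable precisely when it is closed under this action.

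\begin{defi}
Let $\pp\in\specgr A$ have graded residue field $K=k(\pp)$. The \emph{fibre} of $R$ at $\pp$ is $\cF=R\otimes^{\mathbb L}_AK$. We denote extension and restriction of scalars by
\[
i^*=i_\pp^*\colon D(R)\to D(\cF),\qquad i_*=i_{\pp*}\colon D(\cF)\to D(R).
\]
For $\cL\subseteq D(R)$ we put $\cL_\pp=\{Z\in D(\cF)\mid i_*Z\in\cL\}$.
\end{defi}

\begin{lemma}\label{lem:ltg}
An $H$-stable localizing subcategory $\cL$ is generated by the subcategories $i_{\pp*}\cL_\pp$, for $\pp\in\specgr A$.
\end{lemma}
\begin{proof}
The twists of the residue fields generate $D(A)$ by \cite[Proposition 4.7]{DS}. So $X\in\cL$ is built from the $H$-twists of the objects $k(\pp)\otimes_AX=i_{\pp*}i_\pp^*X$, which lie in $\cL$.
\end{proof}

Now fix $\pp$, and let $k$ be the degree zero part of $K$, which is an ordinary field. Every graded $K$-module is free \cite[Lemma 3.4]{DS}. Hence every $N\in D(K)$ is a sum of \emph{lines}, by which we mean suspensions of twists of $K$. The number of summands is the \emph{dimension} of $N$. The isomorphism classes of lines form an abelian group $\Delta$, written multiplicatively. If $N$ is finite dimensional we write $[N]\in\Z[\Delta]$ for the sum of the classes of its summands.

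A \emph{$K$-category} is a small category $\cC$ enriched in complexes of $H$-graded $K$-modules which are concentrated in non-positive cohomological degrees. We identify its objects with the representable modules in $D(\cC)$. The functor $\RHom$ on $D(\cC)$ takes values in $D(K)$, so it records all suspensions and all $H$-twists. A module is \emph{bounded above}, or \emph{below}, if its values are so with a common bound.

We regard $\cF$ as the $K$-category with objects $P_w=\cF(-w)$, for $w\in\Lambda$. Then
\[
\RHom(P_v,P_w)=\cF_{v-w},\qquad\text{where }\cF_w=R_{[w]}\otimes^{\mathbb L}_AK,
\]
and composition is multiplication, up to signs. Note that $\cF_0=K$, and that $\cF_w=0$ unless $w\in\N^r$.

A compact object $E$ is \emph{exceptional} if $\RHom(E,E)=K$. Two exceptional objects form an \emph{exceptional pair} $(P,E)$ if $\RHom(E,P)=0$. The \emph{width} of the pair is $\dim\RHom(P,E)$.

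\section{Noncrossing partitions}\label{sec:tame}

In this section we prove the classification under hypothesis (ii). We start with $\Z$-graded modules over $k[x]$, where $\deg x=1$. For $a<b$ in $\overline\Z$, the \emph{interval module} $I(a,b)$ is the subquotient of $k[x,x^{-1}]$ with basis $\{x^n\mid a\le n<b\}$. For a module $M$ we put $M_\infty=\colim_nM_n$.

\begin{lemma}\label{lem:summand}
Every non-zero graded $k[x]$-module $M$ has an interval module as a direct summand.
\end{lemma}
\begin{proof}
If $xM=M$ then $M$ is injective, and so is a sum of modules $I(-\infty,b)$. Otherwise choose $a$ with $M_a\ne xM_{a-1}$. Among the elements of $M_a\smallsetminus xM_{a-1}$ choose $m$ such that $k[x]m\cong I(a,b)$ with $b\le+\infty$ as small as possible. By minimality, the image of $m$ in $M_{b-1}$ (read $M_\infty$ if $b=+\infty$) is not in the image of $M_{a-1}$. Take a linear form on this space which kills the image of $M_{a-1}$ but not that of $m$. It defines a map $M\to I(-\infty,b)$ with image $I(a,b)$, and this splits off $k[x]m$.
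\end{proof}

\begin{prop}\label{prop:nc}
Every localizing subcategory $\cL$ of $D(k[x])$ is generated by the interval modules it contains. Declaring $a\sim b$, for $a<b$, when $I(a,b)\in\cL$ identifies the lattice of localizing subcategories with $\NC$.
\end{prop}
\begin{proof}
The module category is hereditary. So $\cL$ is generated by modules, and the modules in $\cL$ are closed under summands, kernels, cokernels, extensions and directed unions. Let $\cL'\subseteq\cL$ be generated by the interval modules in $\cL$. A module $M\in\cL$ has, by Zorn's lemma, a maximal submodule $M'$ belonging to $\cL'$. The quotient $M/M'\in\cL$ has no interval summand, so it vanishes by Lemma~\ref{lem:summand}. Thus $\cL=\cL'$.

The exact sequences $0\to I(b,c)\to I(a,c)\to I(a,b)\to0$ show that we obtain a partition. It is noncrossing, because for $a<c<b<d$ the natural map $I(c,d)\to I(a,b)$ has cokernel $I(a,c)$. It lies in $\NC$, because $I(-\infty,b)$ is the union of the $I(a_n,b)$ whenever $a_n\to-\infty$.

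It remains to realize a given element of $\NC$. Let $\cL$ be generated by the $I(a,b)$ with $a\sim b$. Let $J$ be the convex hull of a block not containing $-\infty$. Then $J$ has a least element and is a union of blocks. Define $T_J(M)$ to be the cone of the natural map $M'\to M''$, where:
\begin{itemize}
\item $M'=M_{\min J-1}$, read as $M_\infty$ if $J=\{+\infty\}$;
\item $M''=M_{\max J}$ if $J$ is a finite subset of $\Z$, $M''=M_\infty$ if $J$ is an infinite subset of $\Z$, and $M''=0$ if $+\infty\in J$.
\end{itemize}
The exact functor $T_J$ preserves coproducts, and it is non-zero on $I(a,b)$ if and only if exactly one of $a,b$ lies in $J$. Hence it kills $\cL$. The hulls of two different blocks are disjoint or nested, so any $a\not\sim b$ are separated by some such $J$. Therefore $I(a,b)\notin\cL$.
\end{proof}

\begin{cor}\label{cor:dual}
The lattice of localizing subcategories of $D(k[x]/(x^2))$ is $\NC_0$. Each of them is generated by the twists it contains of $k$ and of the finite complexes of rank one free modules whose differentials are multiplication by $x$.
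\end{cor}
\begin{proof}
The simple graded $k[x]$-modules are compact generators of the subcategory $\mathcal T\subseteq D(k[x])$ of complexes with torsion cohomology. After suitable suspensions, their derived Hom complexes are concentrated in degree zero and form the category of twists of $k[x]/(x^2)$. So $\mathcal T\simeq D(k[x]/(x^2))$. The interval modules in $\mathcal T$ are the $I(a,b)$ with $b<+\infty$. They correspond to the stated complexes if $a$ is finite, and to simple modules if $a=-\infty$.
\end{proof}

\begin{prop}\label{prop:tame}
Suppose condition \textup{(ii)} of Theorem~\ref{thm:main} holds. Then $\cL\mapsto(\cL_\pp)_\pp$ identifies the lattice of $H$-stable localizing subcategories of $D(R)$ with $\prod_\pp L(\pp)$.
\end{prop}
\begin{proof}
We first describe the $H$-stable localizing subcategories of a fibre. If $\cF=K$, they are given by the subsets of $G/H$. Otherwise let $H'\subseteq H$ be the group of degrees of the units of $K$. The category of graded $\cF$-modules is a product indexed by $G/(H'+\Z\deg x)$. The functor $M\mapsto(M_{g+n\deg x})_{n\in\Z}$ identifies the factor at $g$ with the graded modules over $k[x]$ or over $k[x]/(x^2)$. Twisting by $H$ permutes the factors and respects the generators in Proposition~\ref{prop:nc} and Corollary~\ref{cor:dual}. So in all cases the lattice is $L(\pp)$.

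Call these generators, or the twists of $K$ if $\cF=K$, \emph{standard}. Each standard object $Z$ is of the form $i^*\widetilde Z$, as its definition makes sense with $A_\pp$ in place of $K$. Consequently
\[
i^*i_*Z\cong i^*(K\otimes_A\widetilde Z)\cong(K\otimes_AK)\otimes_KZ
\]
is a non-empty sum of suspended $H$-twists of $Z$.

Given $H$-stable localizing subcategories $\mathcal M_\pp$ of all the fibres, let $\cL$ consist of the $X$ with $i_\pp^*X\in\mathcal M_\pp$ for all $\pp$. For $\qq\ne\pp$ we have $k(\qq)\otimes_Ak(\pp)=0$, and so $i_\qq^*i_{\pp*}=0$. Thus $\cL_\pp$ and $\mathcal M_\pp$ contain the same standard objects, and are equal. This proves surjectivity. By Lemma~\ref{lem:ltg}, $\cL\subseteq\cL'$ holds if and only if $\cL_\pp\subseteq\cL'_\pp$ for all $\pp$.
\end{proof}

\section{Branching systems}\label{sec:branch}

\begin{defi}\label{def:branch}
Let $\cC$ be a $K$-category. A \emph{branching system} in $D(\cC)$ consists of objects $E_m,Y_m$ and morphisms
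\[
\theta_m\colon E_m\to Y_m,\qquad v_{m,j}\colon E_m\to E_{m+1},\qquad \phi_{m,j}\colon Y_{m+1}\to Y_m,
\]
for $m\ge0$ and $j=1,2,3$, such that:
\begin{enumerate}
\item[(B1)] $E_m$ is bounded above and $Y_m$ is bounded below;
\item[(B2)] $\theta_m$ induces $B\otimes_kK\cong\RHom(E_m,B\otimes_kY_m)$ for every $k$-vector space $B$;
\item[(B3)] $\phi_{m,i}\,\theta_{m+1}\,v_{m,j}=\delta_{ij}\,\theta_m$.
\end{enumerate}
We say that $\cC$ \emph{branches} if such a system exists.
\end{defi}

If $E_m$ is compact, it suffices to check (B2) for $B=k$. We shall show that a branching fibre yields a proper class of subcategories. The source of this abundance is a fact about vector spaces.

For a $k$-vector space $B$ put $\overline B=B^\N/B^{(\N)}$, the space of sequences modulo those which are eventually zero. A \emph{pair} is a vector space $B$ together with a subspace $C\subseteq\overline B$. Two pairs $(V,Q)$ and $(B,C)$ determine a linear map
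\begin{equation}\label{eq:partial}
\Hom_k(V,B)\longrightarrow\Hom_k(Q,\overline B/C),\qquad f\longmapsto\overline f|_Q .
\end{equation}
The elements of its kernel are called \emph{morphisms of pairs}. We write $(V,Q)\perp(B,C)$ if \eqref{eq:partial} is bijective.

We use the following theorem of G\"obel and May \cite{GM}, which builds on work of Shelah (see also \cite{GP}). For every field $k$ and infinite cardinal $\lambda$, there is a $k$-vector space of dimension $\lambda$ with four subspaces such that only the scalar endomorphisms preserve all four.

\begin{lemma}\label{lem:pairs}
For every infinite cardinal $\lambda$ there are pairs $(V,Q)\perp(B,C)$ with $\dim V=\lambda$, $\dim Q=\lambda^{\aleph_0}$ and $B\ne0$.
\end{lemma}
\begin{proof}
Take $V$ with basis $(e_i)_{i\in\lambda}$ and subspaces $V^1,\dots,V^4$ as just recalled. Choose a maximal almost disjoint family of countably infinite subsets of $\lambda$ with $\lambda^{\aleph_0}$ members. To obtain one, identify $\lambda$ with the tree of finite sequences in $\lambda$ and extend the family of branches.

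Partition $\N$ into infinite sets $N_0,\dots,N_4$. Enumerate each member of the family by an injection $\eta\colon N_0\to\lambda$, and let $e_\eta$ be the sequence $(e_{\eta(n)})_{n\in N_0}$, extended by zero. Let $Q^0\subseteq\overline V$ be the span of the $e_\eta$. For $j\ge1$ let $Q^j$ consist of the classes of sequences which are constant on $N_j$, with value in $V^j$, and zero elsewhere. Put $Q=\bigoplus_jQ^j$. It has dimension $\lambda^{\aleph_0}$ and the following properties.
\begin{enumerate}
\item[(a)] Every endomorphism of $(V,Q)$ preserves the $V^j$, and so is a scalar.
\item[(b)] A non-zero element of $Q$ supported on $N_0$ has non-zero entries at almost all $n\in N_0$. This follows from almost disjointness.
\end{enumerate}

We construct an increasing continuous chain of pairs $(B_\xi,C_\xi)$, none of which receives a non-zero morphism from $(V,Q)$. Start with $(B_0,C_0)=(k,0)$. A morphism $f$ to this pair kills all $V^j$, so $f=0$ by (a) applied to the endomorphisms $v\mapsto f(v)v_0$.

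At a successor step we are given a linear map $c\colon Q\to\overline{B_\xi}$ whose class modulo $C_\xi$ is not in the image of \eqref{eq:partial}. We set
\[
B_{\xi+1}=B_\xi\oplus V,\qquad C_{\xi+1}=C_\xi+\{q-c(q)\mid q\in Q\}.
\]
The class of $c$ is now the image of the inclusion of $V$. Moreover $C_{\xi+1}\cap\overline{B_\xi}=C_\xi$, and the quotient pair is $(V,Q)$. Let $(f_1,f_2)\colon V\to B_\xi\oplus V$ be a morphism of pairs. By (a), $f_2$ is a scalar $a$, and then $\overline f_1+ac$ maps $Q$ into $C_\xi$. The choice of $c$ forces $a=0$, and then $f_1=0$ by induction.

At a limit ordinal $\delta$ we take unions. Note that $C_\delta\cap\overline{B_\xi}=C_\xi$ for $\xi<\delta$. Let $f$ be a morphism to $(B_\delta,C_\delta)$, and call the least $\xi$ with $f(e_i)\in B_\xi$ the \emph{level} of $i$. We claim that the level of $\eta(n)$ is eventually constant, for each $\eta$. Let $\xi$ be least with $\overline f(e_\eta)\in C_\xi$. If $\xi=0$, almost all $f(e_{\eta(n)})$ vanish. Otherwise $\xi=\zeta+1$, and the image of $\overline f(e_\eta)$ in $\overline{B_\xi/B_\zeta}=\overline V$ is a non-zero element of $Q$ supported on $N_0$. By (b), almost all $\eta(n)$ have level $\xi$. This proves the claim.

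If infinitely many levels occurred, the level would be injective on some countably infinite subset of $\lambda$. By maximality this subset meets the image of some $\eta$ in an infinite set, contradicting the claim. So $f$ is a morphism to some $(B_\xi,C_\xi)$ with $\xi<\delta$, and $f=0$.

Finally, we organize the steps into $(\lambda^{\aleph_0})^+$ rounds. Each round runs through all maps $c$ available at its start, and performs the successor step for those whose class is not yet in the image. Let $(B,C)$ be the union. By cofinality, every linear map $Q\to\overline B$ is available at the start of some round. Hence \eqref{eq:partial} is surjective as well as injective.
\end{proof}

Next we express the relation $\perp$ by a tower. Given $(V,Q)$, let $Q_m$ be the space of sequences in $V$, indexed by $n\ge m$, whose class lies in $Q$. Then $Q_m=V\oplus Q_{m+1}$. Put $V[m]=V\oplus Q_m=V\oplus V\oplus Q_{m+1}$, and define $\alpha_j\colon V[m]\to V[m+1]$ by
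\[
\alpha_1(v,v',q)=(v,0),\qquad\alpha_2(v,v',q)=(v',0),\qquad\alpha_3(v,v',q)=(0,q).
\]
Define $C_m$ and $B[m]$ likewise from $(B,C)$, and $\beta_j\colon B[m+1]\to B[m]$ by
\[
\beta_1(b,c)=(b,0,0),\qquad\beta_2(b,c)=(0,b,0),\qquad\beta_3(b,c)=(0,0,c).
\]

\begin{lemma}\label{lem:tower}
Consider the tower $\Hom_k(V[m],B[m])$ with transition maps $f\mapsto\sum_j\beta_jf\alpha_j$. Its $\lim$ and $\lim^1$ both vanish if and only if $(V,Q)\perp(B,C)$.
\end{lemma}
\begin{proof}
The transition maps land in the block diagonal subtower
\[
T_m=\Hom(V,B)\oplus\Hom(Q_m,C_m),\qquad(f,g)\mapsto(f,f\oplus g),
\]
so we may replace the tower by $T$. Embed $T$ into the tower
\[
\widetilde T_m=\Hom(V,B)\oplus\Hom\Big(Q_m,\prod_{n\ge m}B\Big),
\]
whose transition maps are given by the same formula. The quotient is the tower $\Hom(Q_m,\overline B/C)$. Since $\colim Q_m=Q$, it has limit $\Hom(Q,\overline B/C)$ and vanishing $\lim^1$.

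Subtracting from $g$ the termwise application of $f$ splits $\widetilde T$ into the constant tower $\Hom(V,B)$ and the tower $\prod_{n\ge m}\Hom(Q_m,B)$. The latter is a product, over $n$, of towers which vanish for $m>n$. So $\lim\widetilde T=\Hom(V,B)$ and $\lim^1\widetilde T=0$. The long exact sequence now identifies $\lim T$ and $\lim^1T$ with the kernel and cokernel of \eqref{eq:partial}.
\end{proof}

\begin{prop}\label{prop:proper}
If some fibre $\cF$ of $R$ branches, then the $H$-stable localizing subcategories of $D(R)$ form a proper class.
\end{prop}
\begin{proof}
Fix a branching system in $D(\cF)$. For pairs $(V,Q)$ and $(B,C)$ put
\[
X=\colim_m\,V[m]\otimes_kE_m,\qquad Y=\lim_m\,B[m]\otimes_kY_m,
\]
with transition maps $\sum_j\alpha_j\otimes v_{m,j}$ and $\sum_j\beta_j\otimes\phi_{m,j}$. Note that $X$ depends only on the first pair and $Y$ only on the second. Write $X_m'$ and $Y_m'$ for the terms of the two systems. By (B2), $\RHom(X'_m,Y'_m)$ is concentrated in cohomological degree zero, where it is $\Hom_k(V[m],B[m]\otimes_kK)$. By (B3), the transition maps between these are the ones in Lemma~\ref{lem:tower}. As $\RHom(X,Y)=\lim_m\RHom(X'_m,Y'_m)$, we get
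\[
\RHom(X,Y)=0\iff(V,Q)\perp(B,C).
\]

We claim that this is also equivalent to the vanishing of $\RHom(i_*X,i_*Y)=\RHom(\Phi X,Y)$, where $\Phi=i^*i_*$. The functor $\Phi$ is given by the bimodule $\cF\otimes_R\cF=R\otimes_A(K\otimes_AK)$. Filtering $K\otimes_AK$ by its truncations gives colimit preserving functors $\cdots\to\Phi^1\to\Phi^0=\Phi$. Here $\Phi^j$ sends $D^{\le0}$ to $D^{\le-j}$, and the cone of $\Phi^{j+1}\to\Phi^j$ is $\Sigma^j\Tor_j^A(K,K)\otimes_K-$. For $j=0$ this cone is the identity functor.

By (B1), there is for each $m$ a constant $c_m$ such that $\RHom(\Phi^nX'_m,Y'_m)$ lies in $D^{\ge n-c_m}$ for all $n$. The finitely many layers between $\Phi^j$ and $\Phi^n$ contribute only in degrees $\ge j$. Letting $n$ grow, we find $\RHom(\Phi^jX'_m,Y'_m)\in D^{\ge j}$. Passing to the limit over $m$ gives
\[
\RHom(\Phi^jX,Y)\in D^{\ge j}\qquad\text{for all }j.
\]
If $\RHom(X,Y)=0$, these complexes are all isomorphic, and so they vanish. Otherwise let $d$ be the lowest degree in which $\RHom(X,Y)$ has cohomology. The filtration then shows that $\RHom(\Phi^1X,Y)\in D^{\ge d+1}$, so $H^d\RHom(X,Y)$ injects into $H^d\RHom(\Phi X,Y)$. This proves the claim.

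Now let $\lambda$ range over the strong limit cardinals of cofinality $\omega$; these satisfy $\lambda^{\aleph_0}=2^\lambda$. Take pairs $(V_\lambda,Q_\lambda)\perp(B_\lambda,C_\lambda)$ from Lemma~\ref{lem:pairs}, with associated objects $X^\lambda$ and $Y^\lambda$. Let $\cL^\lambda$ be the localizing subcategory generated by the $H$-twists of $i_*X^\lambda$. It is left orthogonal to $i_*Y^\lambda$.

Suppose $\lambda\ge|B_\kappa|$, and consider \eqref{eq:partial} for $(V_\lambda,Q_\lambda)$ and $(B_\kappa,C_\kappa)$. Its source has cardinality $2^\lambda$, while its target has cardinality either $1$ or at least $2^{2^\lambda}$. So it is not bijective, and $i_*X^\lambda\notin\cL^\kappa$. Thus each $\cL^\kappa$ differs from $\cL^\lambda$ for all sufficiently large $\lambda$.
\end{proof}

\section{Exceptional objects}\label{sec:exc}

We now collect ways of recognizing that a $K$-category branches. For a set of objects of $\cC$, recall Drinfeld's dg quotient \cite{Dr}, formed by adjoining a contracting homotopy for each of them. It is again a $K$-category, and restriction embeds its derived category fully faithfully in $D(\cC)$.

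\begin{lemma}\label{lem:inherit}
If a full subcategory, a retract or a dg quotient $\cS$ of $\cC$ branches, then so does $\cC$.
\end{lemma}
\begin{proof}
For a dg quotient, restrict the whole system. In the other two cases, induce the $E_m$ along $\cS\to\cC$. Replace the $Y_m$ by their coinductions if $\cS$ is a full subcategory, and by their restrictions along the retraction if $\cS$ is a retract. These operations preserve the boundedness in (B1). The new $Y_m$ restrict to the old ones on $\cS$, and restriction preserves coproducts. So (B2) and (B3) follow by adjunction.
\end{proof}

\begin{prop}\label{prop:three}
Let $(P,E)$ be an exceptional pair of width at least three in $D(\cC)$. Assume that $P$ and $E$ are objects of $\cC$, or that $\cC$ has finitely many objects and finite dimensional morphism complexes. Then $\cC$ branches.
\end{prop}
\begin{proof}
Let $\mathcal K$ be a $K$-category with two objects $P,E$ and zero differential, spanned by the identities and three homogeneous arrows $a_1,a_2,a_3\colon P\to E$. It is enough to find a branching system of finite dimensional modules in $D(\mathcal K)$. Indeed, after suspending $P$ if necessary, the full subcategory on the given pair is quasi-equivalent to one which retracts onto such a $\mathcal K$. In the first case Lemma~\ref{lem:inherit} now applies. In the second case we obtain a branching system of compact objects in $\thick(P,E)$, and compact objects of $D(\cC)$ are bounded.

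A \emph{presentation} $\mathsf S$ consists of finite dimensional graded $K$-modules $S_0,S_1$ and three maps $\sigma_j\colon S_1\to S_0$. It stands for the cone of
\[
\textstyle\sum_j\sigma_j\otimes a_j\colon S_1\otimes P\to S_0\otimes E .
\]
A \emph{representation} $\mathsf T$ is a $\mathcal K$-module with finite dimensional values $T_0$ at $E$ and $T_1$ at $P$, with the $a_j$ acting by maps $\tau_j\colon T_0\to T_1$. Then $\RHom(\mathsf S,\mathsf T)$ is the two-term complex
\begin{equation}\label{eq:two}
\Hom(S_0,T_0)\longrightarrow\Hom(S_1,T_1),\qquad f\longmapsto\textstyle\sum_j\pm\tau_jf\sigma_j .
\end{equation}

Let $p,p'\colon K^{t+1}\to K^t$ forget the last and the first coordinate. Define
\[
\mathsf S(t)=\big(K^{t+1}\xrightarrow{\;p,\;p',\;0\;}K^t\big),\qquad
\mathsf T(s)=\big(K^s\xrightarrow{\;p',\;-p,\;0\;}K^{s-1}\big).
\]
These are homogeneous when the degrees of consecutive basis vectors differ by $\deg a_2-\deg a_1$. For them, \eqref{eq:two} sends an $s\times t$ matrix $f$ to the matrix $(f_{a+1,b}-f_{a,b-1})$, where $f_{a,0}=f_{a,t+1}=0$. We have omitted Koszul signs here: they are constant along diagonals and trivial on the main diagonal, so they do not affect what follows. Examining one diagonal at a time shows that this map is
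\begin{itemize}
\item surjective, with kernel the scalar matrices, if $s=t$;
\item bijective if $s=t+1$;
\item injective, with cokernel detected by the trace, if $s=t+2$.
\end{itemize}

Let $\mathsf S$ and $\mathsf T$ be a presentation and a representation, generated in degree zero, for the category $\mathcal K_0$ whose three arrows all have degree zero. We define their counterparts for $\mathcal K$ by
\[
\mathsf S^\sharp=\mathsf S(3)\otimes S_0\;\oplus\;\mathsf S(2)\otimes S_1,\qquad
\mathsf T^\sharp=\mathsf T(3)\otimes T_0\;\oplus\;\mathsf T(4)\otimes T_1,
\]
except that the third structure maps are no longer zero. They are
\begin{align*}
\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)&\colon\ \mathsf S(2)_1\otimes S_1=K^3\otimes S_1\longrightarrow K^3\otimes S_0=\mathsf S(3)_0\otimes S_0,\\
\operatorname{diag}(\tau_1,\tau_2,\tau_3)&\colon\ \mathsf T(3)_0\otimes T_0=K^3\otimes T_0\longrightarrow K^3\otimes T_1=\mathsf T(4)_1\otimes T_1 .
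\end{align*}
The second summands are regraded to make these maps homogeneous. This is possible because the degrees in all copies of $K^3$ have the same spacing.

Consider \eqref{eq:two} for $\mathsf S^\sharp$ and $\mathsf T^\sharp$. By the list above, its first two terms together have kernel $1\otimes\Hom(S_0,T_0)$ and cokernel $\Hom(S_1,T_1)$. The third term only maps the block containing this kernel to the block containing this cokernel. It sends $1\otimes f$ to a matrix of trace $\sum_j\tau_jf\sigma_j$. Hence
\[
H^*\RHom(\mathsf S^\sharp,\mathsf T^\sharp)\cong H^*\RHom(\mathsf S,\mathsf T),
\]
naturally for morphisms of presentations and of representations.

First take $\mathcal K=\mathcal K_0$, so that $\sharp$ can be iterated. Let $E_0$ be the presentation with $S_0=K$ and $S_1=0$, and $Y_0$ the representation with $T_0=K$ and $T_1=0$. Then $E_1=E_0^\sharp=\mathsf S(3)$ and $Y_1=Y_0^\sharp=\mathsf T(3)$, and $\theta_1$ is the identity matrix. The three coordinate inclusions $E_0\to E_1$ and the three coordinate projections $Y_1\to Y_0$ satisfy (B3). Applying $\sharp$ to these data $m$ times gives the $m$-th stage of a branching system for $\mathcal K_0$. One further application of $\sharp$ to the whole system gives one for an arbitrary $\mathcal K$.
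\end{proof}

Write $A_n$ for the path algebra over $k$ of the linearly oriented quiver with $n$ vertices. A finite dimensional $k$-algebra given by a quiver with relations determines a $K$-category by extension of scalars.

\begin{lemma}\label{lem:wild}
The $K$-categories determined by the following algebras branch.
\begin{enumerate}
\item[(a)] The path algebra of an acyclic quiver obtained from a Euclidean quiver by adding a source or a sink which is joined to it.
\item[(b)] $A_2\otimes(A_6/\mathrm{rad}^2)$.
\item[(c)] $A_{5m+2}/\mathrm{rad}^m$, for $m\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:three} it suffices to find a perfect exceptional pair of width at least three over $k$.

(a) The indecomposable preprojective representations of a Euclidean quiver are exceptional, and their dimensions at any vertex are unbounded. Take one of dimension at least three at a neighbour of the new vertex. Together with the simple module at the new vertex it gives the required pair, in one order or the other.

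(b) This algebra is derived equivalent to $A_2\otimes A_6$. It is therefore also derived equivalent to the incidence algebra of $\{0<1\}\times Z$, where $Z$ is the zigzag poset on $z_1,\dots,z_6$ with minimal elements $z_2,z_4,z_6$. Consider the full subposet consisting of $\{0\}\times Z$, $(1,z_2)$ and $(1,z_4)$. It is a quiver of type $\widetilde D_6$ with the source $(0,z_6)$ added. So (a) applies.

(c) Number the simple modules $S_0,S_1,\dots$ in the direction of the extensions. The minimal projective resolutions have differentials given alternately by paths of length $1$ and $m-1$. So $\Ext^*(S_a,S_b)$ is one dimensional when $b-a\ge0$ is congruent to $0$ or $1$ modulo $m$, and is zero otherwise. It is spanned by $t^i$ or $t^i\xi$, where $\xi$ has degree one and $t$ is the periodicity class of degree two, which commutes with $\xi$. As $m\ge3$, the objects $\Sigma^{2i+e}S_{mi+e}$, for $0\le i\le5$ and $e=0,1$, have derived endomorphism algebra $A_2\otimes A_6$, concentrated in degree zero. We conclude as in (b).
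\end{proof}

The next criterion makes do with pairs of width two, provided there is an infinite string of them.

\begin{prop}\label{prop:chain}
Let $\cC$ have objects $P_0,P_1,P_2,\dots$ such that $(P_j,P_i)$ is an exceptional pair whenever $j>i$. Suppose the complexes $\RHom(P_{i+1},P_i)$ are all isomorphic and have dimension at least two. Then $\cC$ branches.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:three} we may assume that all pairs $(P_j,P_i)$ have width at most two. Applying it again, to the finite full subcategories of $\cC$, we may assume this for all exceptional pairs in $D(\cC)$.

Write $\doteq$ for equality in $\Z[\Delta]$ up to a factor in $\Delta$. A two dimensional $N$ has \emph{type} $y$ if $[N]\doteq1+y$; the type is defined up to inversion. Let $z$ be the type of $\RHom(P_{i+1},P_i)$. Put $\Theta=\{1,z,z^{-1}\}$ if $z$ has infinite order, and let $\Theta$ be the subgroup generated by $z$ otherwise.

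A \emph{state} $(E,m)$ is an exceptional object $E\in\thick(P_0,\dots,P_{m-1})$ such that $N=\RHom(P_m,E)$ is two dimensional, with type $y\in\Theta$. For example, $(P_0,1)$ is a state. Given a state, let $N_3$ be the kernel of the evaluation $N^\vee\otimes N\to K$, and form the triangle
\[
N_3\otimes P_m\longrightarrow N^\vee\otimes E\longrightarrow E^+\longrightarrow\Sigma N_3\otimes P_m .
\]
The object $E^+$ represents $\RHom(P_m,-)^\vee$ on $\thick(P_m,E)$, and $\RHom(P_m,E^+)=K$. So $E^+$ is exceptional.

The complex $N^+=\RHom(P_{m+1},E^+)$ is the cone of a map
\[
N_3\otimes\RHom(P_{m+1},P_m)\longrightarrow N^\vee\otimes\RHom(P_{m+1},E).
\]
The source has dimension six, the target at most four, and the cone at most two. Hence $\RHom(P_{m+1},E)$ and $N^+$ are two dimensional, and the map is surjective on cohomology. We obtain
\[
[N^+]\doteq(1+y+y^2)(1+z)-(1+y)(p+q),
\]
where $p,q\in\Delta$ satisfy $p+q\doteq[\RHom(P_{m+1},E)]$, and the right hand side has non-negative coefficients. There are three cases.
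\begin{itemize}
\item If $z$ has finite order, all terms lie in $\Theta$, so the type of $N^+$ does too.
\item If $z$ has infinite order and $y=1$, then $\{p,q\}=\{1,z\}$ and $N^+$ has type $z$.
\item If $z$ has infinite order and $y=z$, then $p,q\in\{1,z,z^2\}$. When $p\ne q$, the type of $N^+$ is $z$. When $p=q$, the pair $(E,m+1)$ is a state of type $1$, to which the previous case applies.
\end{itemize}
So from any state we can pass to another by an operation $E\mapsto E^+$, possibly after increasing $m$ by one.

Do this $j$ times, starting from $(E,m)$. We reach a state $(E',m')$ and a map $W\otimes E\to E'$ with cone in $\thick(P_i\mid i\ge m)$, where
\[
[W]\doteq(1+y_1)\cdots(1+y_j),\qquad y_i\in\Theta .
\]
Now $W$ has dimension $2^j$, but involves at most $\max(j+1,|\Theta|)$ classes of lines. For large $j$ one class occurs three times. After tensoring $E'$ with a line we may assume that $K^3$ is a summand of $W$.

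Let $T_m$ be the localization which kills the $P_i$ with $i\ge m$. It keeps the values of a module at $P_0,\dots,P_{m-1}$ and replaces the others by zero. To a state $(E,m)$ attach the finite dimensional module $Y=T_mE$ and the canonical map $\theta\colon E\to Y$. Then $\RHom(E,Y)=\RHom(E,E)=K$. For the state $(E',m')$ above, the composite
\[
W\otimes E\longrightarrow E'\xrightarrow{\;\theta'\;}T_{m'}E'\longrightarrow T_mE'\cong W\otimes Y
\]
is $1\otimes\theta$. The summand $K^3$ therefore provides maps $v_j\colon E\to E'$ and $\phi_j\colon Y'\to Y$ satisfying (B3). Repeating the construction gives a branching system.
\end{proof}

We shall apply this to a fibre $\cF$ as follows. Let $0\ne w\in\Lambda\cap\N^r$, and let $W\subseteq\Lambda$ satisfy $0\in W=W+w$. Form the bar complex
\[
\mathrm{Bar}(W,w)=\bigoplus\;\Sigma^s\,\cF_{u_1}\otimes_K\cF_{u_2-u_1}\otimes_K\dots\otimes_K\cF_{w-u_s}.
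\]
The sum runs over all $s\ge0$ and all chains $0<u_1<\dots<u_s<w$ in $W$, for the componentwise order. The differential is induced by that of $\cF$ and by multiplication.

\begin{cor}\label{cor:bar}
If the cohomology of some $\mathrm{Bar}(W,w)$ has dimension at least two, then $\cF$ branches.
\end{cor}
\begin{proof}
Take the full subcategory on the $P_u$ with $u\in W$, and its dg quotient by those with $u\notin\Z w$. By \eqref{eq:pos}, the objects $P_{iw}$ still form exceptional pairs in the quotient. The complex of maps from $P_w$ to $P_0$ there is a bar construction with normalization $\mathrm{Bar}(W,w)$. The same holds for all translates by $\Z w$. Now apply Proposition~\ref{prop:chain} and Lemma~\ref{lem:inherit}.
\end{proof}

\section{The classification theorem}\label{sec:class}

Fix $\pp\in\specgr A$ and assume that the fibre $\cF$ at $\pp$ does \emph{not} branch. We determine $R_\pp$ in a series of steps, using Lemma~\ref{lem:inherit} throughout.

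\begin{lemma}\label{lem:flat}
Each $(R_{[w]})_\pp$ is zero or free of rank one over $A_\pp$.
\end{lemma}
\begin{proof}
Corollary~\ref{cor:bar}, with $W=\Z w$, shows that $\dim\cF_w\le1$. So if the finitely generated module $(R_{[w]})_\pp$ is non-zero, it is cyclic and $\Tor_1^A(R_{[w]},K)=0$. By Nakayama's lemma it is free.
\end{proof}

Thus $\cF$ is an ordinary graded ring $F$, whose weight spaces $F_w$ have dimension at most one over $K$. Elements of $F$ will always be homogeneous.

\begin{lemma}\label{lem:divide}
If $u,v\in F$ are non-zero and $uv=0$, then one of them divides the other.
\end{lemma}
\begin{proof}
Suppose not. Then their weights $a,b$ are non-zero and distinct. Take $w=a+b$ and $W=\{0,a,b\}+\Z w$. The only elements of $W$ strictly between $0$ and $w$ are $a$ and $b$. So $u\otimes v$ and $v\otimes u$ are independent cycles in $\mathrm{Bar}(W,w)$. A term with $s=2$ can occur only if, say, $a<b$, and it is then $F_a\otimes F_{b-a}\otimes F_a$. Its differential vanishes, because $uF_{b-a}\ne0$ would mean that $u$ divides $v$. This contradicts Corollary~\ref{cor:bar}.
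\end{proof}

\begin{lemma}\label{lem:nil}
A nilpotent element of $F$ has square zero.
\end{lemma}
\begin{proof}
Suppose $u$ has weight $w$ and $u^{m-1}\ne0=u^m$, with $m\ge3$. Then $F_{jw}=Ku^j$ for $j<m$. In the full subcategory on $P_0,P_w,\dots,P_{(5m+1)w}$, consider the subcategory spanned by the powers of $u$. It is a retract, the retraction killing all morphisms of weight $jw$ with $j\ge m$. After twisting the objects by elements of $H$, it is the category in Lemma~\ref{lem:wild}(c). This is a contradiction.
\end{proof}

\begin{prop}\label{prop:mono}
The $K$-algebra $F$ is generated by at most one element.
\end{prop}
\begin{proof}
Let $\prec$ be the degree-lexicographic order on $\Z^r$, which well-orders $\N^r$. Suppose the statement is false. Let $g$ be the least non-zero weight with $F_g\ne0$, and let $x$ span $F_g$. Let $h$ be the least weight such that $F_h$ is non-zero and not spanned by a power of $x$, and let $y$ span $F_h$. Every element of weight $\prec h$ is a $K$-multiple of a power of $x$. Hence neither $x$ nor $y$ is a product of two elements of non-zero weight, and $xy\ne0$ by Lemma~\ref{lem:divide}.

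\emph{Case 1: $h=eg$ for an integer $e$.} Then $e\ge2$ and $x^e=0$, so $x^2=0$ by Lemma~\ref{lem:nil}. Thus $F_{jg}=0$ for $1<j<e$. The complex $\mathrm{Bar}(\Z g,h)$ has basis $y$ and $x^{\otimes e}$, and zero differential. This contradicts Corollary~\ref{cor:bar}.

\emph{Case 2: $h\notin\Z g$, and $x^2=0$ or $y^2=0$.} Suppose a non-zero product of two elements of non-zero weight has weight $g+h$. Its factors must have weights $g$ and $h$: otherwise both would have weight $\prec h$, giving $g+h\in\Z g$. So the weight spaces other than those of $1,x,y,xy$ span an ideal. Let $\overline F$ be the quotient, in which $x^2=y^2=0$.

Write $\{x,y\}=\{s,s'\}$, where $s^2=0$ in $F$, and let $a,b$ be the weights of $s,s'$. Then $b\notin\Z a$. Consider the two disjoint rows of objects $P_{ia}$ and $P_{ia+b}$, for $0\le i\le5$. Let $\cS$ be the subcategory generated by the maps $s$ within the rows and the maps $s'\colon P_{ia+b}\to P_{ia}$. After twisting the objects and adjusting signs, $\cS$ is the category in Lemma~\ref{lem:wild}(b).

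Over $\overline F$, the full subcategory on these objects is spanned by $\cS$ and by morphisms from the first row to the second. The latter span an ideal, because any morphism between different rows involves $s'$, and $s'^2=0$ in $\overline F$. So $\cS$ is a retract of a full subcategory of $F$, a contradiction.

\emph{Case 3: $x^2\ne0$ and $y^2\ne0$.} By Lemma~\ref{lem:nil}, neither $x$ nor $y$ is nilpotent. Nor is $xy$: if $x^ny^n=0$, then one of $x^n,y^n$ divides the other by Lemma~\ref{lem:divide}, and the latter has square zero. Choose a homogeneous prime $\qq$ of $F$ with $xy\notin\qq$, and put
\[
\Gamma=\{w\mid F_w\not\subseteq\qq\}.
\]
This is a monoid containing $g$ and $h$. The subring $\bigoplus_{w\in\Gamma}F_w$ maps isomorphically to $F/\qq$, so it is a retract of $F$. Partially order $\Lambda$ by declaring $u\le_\Gamma v$ when $v-u\in\Gamma$. The category attached to the retract has a one dimensional space of maps for each relation in this poset, and composites of non-zero maps are non-zero.

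Put $b=h-g\succ0$. As $x$ does not divide $y$, we have $b\notin\Gamma$. Let $j\ge2$ be least with $jb\in\Gamma$, or let $j=2$ if there is no such integer. Put $c=(j+1)(g+h)$ and consider the five weights
\[
0,\quad b,\quad jb,\qquad c,\quad c+b .
\]
Each of the first three lies below each of the last two, since the differences are weights of monomials in $x$ and $y$. The only other possible relation is $0\le_\Gamma jb$. So the Hasse diagram is the quiver of type $\widetilde A_3$ on $b,jb,c,c+b$, with the source $0$ added, and it has no two parallel paths. We can twist the objects so that all arrows have degree zero, because the arrows lying on cycles can be taken to be monomials in $x$ and $y$. We obtain a category as in Lemma~\ref{lem:wild}(a), a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, then Proposition~\ref{prop:tame} gives the classification, and in particular (i). If (i) holds, then no fibre branches, by Proposition~\ref{prop:proper}. By Proposition~\ref{prop:mono} and Lemma~\ref{lem:nil}, each fibre has a basis $\{1\}$, $\{1,x\}$ or $\{1,x,x^2,\dots\}$, with $x$ of non-zero weight. Lift $x$ to $R_\pp$. By Lemma~\ref{lem:flat} and Nakayama's lemma, the corresponding powers of the lift form a basis of $R_\pp$.
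\end{proof}

\section{An application to ordinary graded rings}

For the rings which occur in projective geometry, the theorem takes the following global form.

\begin{cor}
Let $R$ be a commutative noetherian $\N$-graded ring with $\Spec R_0$ connected. The localizing subcategories of the derived category of $\Z$-graded $R$-modules form a set if and only if $R$ is isomorphic to
\[
R_0,\qquad R_0\oplus L\qquad\text{or}\qquad\operatorname{Sym}_{R_0}L,
\]
where $L$ is an invertible $R_0$-module placed in some degree $d>0$. They then correspond, respectively, to the functions
\[
\Spec R_0\times\Z\to\{0,1\},\qquad\Spec R_0\times\Z/d\to\NC_0,\qquad\Spec R_0\times\Z/d\to\NC .
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\ell$ the identity. The three rings satisfy (ii). Conversely, (ii) makes each $R_n$ projective of rank at most one, and the rank is constant by connectedness. So the form of the basis and the degree $d$ of $x$ do not depend on $\pp$. With $L=R_d$, the natural map from the relevant ring to $R$ is an isomorphism at every prime of $R_0$.
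\end{proof}

\begin{example}
For an ideal $I$ in a noetherian domain, the localizing subcategories for the Rees algebra $\bigoplus_nI^n$ form a set exactly when $I$ is zero or invertible. They form a proper class for the homogeneous coordinate ring of any weighted projective variety of positive dimension over a field.
\end{example}

\begin{example}
Let $R=k[x_1,\dots,x_n]$, with $n\ge2$, carry its standard $\Z^n$-grading. By \cite{DS}, the twist-closed localizing subcategories correspond to the subsets of a set with $2^n$ elements. Suppose we only require closure under twists in the first $n-1$ directions, so that $\ell$ is the last coordinate. Then the lattice is a product of $2^{n-1}$ copies of $\NC$. If instead we only require closure under twists of total degree zero, we obtain a proper class.
\end{example}

\begin{remark}\label{rem:open}
One would like a criterion for an arbitrary subgroup $H\subseteq G$, with no positivity hypothesis. We do not have one. Our constructions need a directed supply of exceptional objects, which \eqref{eq:pos} guarantees. The arguments above do not decide, for instance, whether the localizing subcategories form a set for $k[x,y]$ with $\deg x=1$ and $\deg y=-1$, or for $k[x]/(x^3)$ graded by $\Z/4$.
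\end{remark}

\end{document}
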